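# Basic forms descend to every orbit space: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karshon and Watts proved that the diffeological differential forms on an orbit space $M/G$ are exactly the basic forms on $M$, provided that the identity component of $G$ acts properly. We give a short proof from the constant rank theorem and the Baire category theorem. The proof does not use properness, so the theorem holds for every smooth Lie group action.

## 1. The theorem and earlier work

Let a Lie group $G$ act smoothly on a manifold $M$. Write $\xi_M$ for the vector field induced by $\xi\in\mathfrak g$. A form $\alpha$ on $M$ is *basic* if it is invariant ($g^*\alpha=\alpha$ for all $g\in G$) and horizontal ($\iota_{\xi_M}\alpha=0$ for all $\xi\in\mathfrak g$).

> **Theorem.** Let a Lie group $G$ act smoothly on a manifold $M$, with quotient map $\pi\colon M\to M/G$. Then $\pi^*\colon\Omega^*(M/G)\to\Omega^*(M)$ is injective, and its image is the space $\Omega^*_{\rm basic}(M)$ of basic forms. As a map onto its image, $\pi^*$ is an isomorphism of differential graded algebras and a diffeological diffeomorphism.

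This contains both parts of Theorem 1.1 of Karshon and Watts [KW]. They identify the image under the additional hypothesis that the identity component $G_0$ acts properly, and they expected that this hypothesis could be weakened [KW, Remark 1.2(3)].

As usual, manifolds and Lie groups are Hausdorff and second countable. Countability of $G/G_0$ is also used in [KW, Lemma 5.6], and neither theorem holds without it. If $\mathbb R$ with the discrete topology acts on the line by translations, then $dx$ is basic but the quotient is a point (see [Lin]).

**Previous results.** The difficult assertion is that every basic form descends to $M/G$.

- Watts [W1] proved it for compact $G$, and Karshon and Watts [KW] proved it when $G_0$ acts properly. Their proof reduces to connected groups by a Baire argument and then inducts on $\dim G$. Away from fixed points it uses the slice theorem and quotients in stages. At fixed points it uses a separate limiting argument for orthogonal representations.
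- Watts [W2] extended the result to proper Lie groupoids, using the group case and the linearisation theorem.
- Hector, Macías-Virgós and Sanmartín-Carbón [HMS] proved the analogue for regular foliations. Miyamoto [Mi] extended it to singular foliations in which the leaves of each dimension form a diffeological submanifold. This gives a second proof of the Karshon–Watts theorem, which still needs the slice theorem and the reduction to $G_0$ from [KW].
- In 2026, Lin [Lin] proved it for locally free actions that need not be proper, using Haefliger cocycles.

**What is new.** The proof below uses no slices, stratification, holonomy, induction or case distinction. To my knowledge, both this proof and the theorem for arbitrary actions are new.

The key point is that two smooth maps $p,q\colon U\to M$ with $\pi\circ p=\pi\circ q$ always differ by a *smooth* $G$-valued function on some nonempty open subset of $U$. This is because shrinking $U$ makes the map $(g,u)\mapsto(g\cdot p(u),u)$ have constant rank, however singular the action is along $p(U)$. No local model of the action is needed.

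The idea of combining Baire's theorem with continuity of forms comes from [HMS, Lemma 3.3] and [KW, §5], where it is applied to countably many holonomy maps or group components. The chain rule computation below is that of [KW, Lemma 5.1]. The formal steps in §4 are standard; compare [IZ, §§6.38–6.39] and [KW, §3]. All of these steps are proved here.

## 2. Definitions and tools

We use the same definitions as [IZ] and [KW].

A *plot* of $M$ is a smooth map $p\colon U\to M$, where $U$ is open in some $\mathbb R^n$. A *plot* of $M/G$ is a map $P\colon U\to M/G$ that locally has the form $\pi\circ p$ for a plot $p$ of $M$. We call such a $p$ a *local lift* of $P$.

A *$k$-form* $\beta$ on a diffeological space $X$ assigns to each plot $P\colon U\to X$ an ordinary form $\beta(P)\in\Omega^k(U)$. It must satisfy $\beta(P\circ h)=h^*\beta(P)$ for every smooth map $h$ from a Euclidean open set to $U$. Linear combinations, $d$ and $\wedge$ are defined plot by plot, and pullback is defined by $(\varphi^*\beta)(P)=\beta(\varphi\circ P)$. On a manifold these are the ordinary forms, via $\alpha(p)=p^*\alpha$.

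A family $s\mapsto\beta_s$, parametrised by a Euclidean open set, is a *plot of $\Omega^k(X)$* if $(s,u)\mapsto\beta_s(P)|_u$ is smooth for every plot $P$ of $X$. The plots of a subset are the ambient plots with values in that subset.

We use two textbook theorems.

- **Constant rank theorem** [Lee, Theorem 4.12]. A smooth map of constant rank $r$ has the form $(x,x')\mapsto(x,0)$, with $x\in\mathbb R^r$, in suitable charts centred at any given point and at its image.
- **Baire's theorem.** If a nonempty open set $U\subseteq\mathbb R^n$ is a countable union of relatively closed subsets, then one of them has nonempty interior.

## 3. The main argument

**Lemma.** *Let $F\colon A\to B$ be a smooth map of constant rank between manifolds. Let $U\subseteq\mathbb R^n$ be nonempty and open, and let $f\colon U\to B$ be smooth with $f(U)\subseteq F(A)$. Then there are a nonempty open set $V\subseteq U$ and a smooth map $\tilde f\colon V\to A$ with $F\circ\tilde f=f|_V$.*

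*Proof.* Around any point of $A$ and its image, choose open coordinate cubes $N$ and $O$ of equal side length in which $F(x,x')=(x,0)$. Define $\sigma\colon O\to N$ by $\sigma(y,y')=(y,0)$. Then $F\circ\sigma$ is the identity on $F(N)$.

By second countability, $A$ is therefore covered by countably many compact sets $K_i$, each with a smooth $A$-valued map $\sigma_i$, defined on an open neighbourhood of $F(K_i)$, such that $F\circ\sigma_i$ is the identity on $F(K_i)$.

The sets $f^{-1}(F(K_i))$ are closed in $U$ and cover $U$. By Baire's theorem, one of them contains a nonempty open set $V$. For that $i$, take $\tilde f=\sigma_i\circ f|_V$. ∎

**Proposition.** *If $\alpha$ is basic and $p,q\colon U\to M$ are plots with $\pi\circ p=\pi\circ q$, then $p^*\alpha=q^*\alpha$.*

*Proof.* Suppose not. The set where the two forms differ is open, so we may shrink $U$ and assume that they differ at every point of $U\neq\varnothing$. Consider
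$$F\colon G\times U\to M\times U,\qquad F(g,u)=(g\cdot p(u),\,u).$$
This map is equivariant for the left actions of $G$ on the first factors, so its rank at $(g,u)$ equals its rank at $(e,u)$. The set of $u$ at which this rank takes its largest value is nonempty. It is also open, because a nonzero minor stays nonzero nearby. Shrinking $U$ to this set, we may assume that $F$ has constant rank.

Since $\pi\circ p=\pi\circ q$, the map $f(u)=(q(u),u)$ takes values in the image of $F$. By the Lemma, $f$ has a smooth lift on a nonempty open set $V\subseteq U$. As $F$ preserves the second coordinate, the lift has the form $u\mapsto(a(u),u)$. Thus $a\colon V\to G$ is smooth and
$$q(u)=a(u)\cdot p(u)\qquad(u\in V).$$

Fix $u\in V$ and put $g=a(u)$. For $v\in T_uV$, the chain rule gives
$$dq(v)=g_*\big(dp(v)+\xi_M|_{p(u)}\big),\qquad\text{where }\ \xi=g^{-1}\,da(v)\in\mathfrak g.\tag{1}$$
Evaluate $\alpha$ on vectors of this form. Invariance removes $g_*$, and horizontality removes every term containing a vector $\xi_M$. Hence $q^*\alpha=p^*\alpha$ at $u$, a contradiction. ∎

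## 4. Proof of the Theorem

What remains is to unwind the definitions.

**Every basic form is a pullback.** Let $\alpha$ be basic, and let $P\colon U\to M/G$ be a plot. By the Proposition, the forms $p^*\alpha$, as $p$ ranges over all local lifts of $P$, agree on overlaps. They therefore glue to a form $\beta(P)$ on $U$. If $p$ is a local lift of $P$, then $p\circ h$ is a local lift of $P\circ h$, so $\beta(P\circ h)=h^*\beta(P)$. Thus $\beta$ is a form on $M/G$. By construction $\beta(\pi\circ p)=p^*\alpha$ for every plot $p$ of $M$, which says that $\pi^*\beta=\alpha$.

**Every pullback is basic.** Let $\alpha=\pi^*\beta$ have degree $k$. Define $s,t\colon G\times M\to M$ by $s(g,x)=x$ and $t(g,x)=g\cdot x$. Since $\pi\circ t=\pi\circ s$, we have $t^*\alpha=s^*\alpha$. Restricting this identity to $\{g\}\times M$ gives $g^*\alpha=\alpha$. If $k\ge1$, evaluating it at $(e,x)$ on $(\xi,0),(0,v_2),\dots,(0,v_k)$ gives $\alpha(\xi_M|_x,v_2,\dots,v_k)=0$.

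**The map $\pi^*$ is an injective morphism.** For every local lift $p\colon V\to M$ of a plot $P$ of $M/G$,
$$\beta(P)|_V=(\pi^*\beta)(p).\tag{2}$$
So $\pi^*\beta$ determines $\beta$. Moreover, $\pi^*$ preserves linear combinations, $d$ and $\wedge$, since these are defined plot by plot. It is therefore an isomorphism of differential graded algebras onto its image.

**The map $\pi^*$ is a diffeomorphism onto its image.** Every plot of $M/G$ has local lifts, and every plot $p$ of $M$ is a lift of $\pi\circ p$. Since smoothness is local, (2) shows that a family $(\beta_s)$ is a plot of $\Omega^k(M/G)$ if and only if $(\pi^*\beta_s)$ is a plot of $\Omega^k(M)$. This says that $\pi^*$ and its inverse on the image are both smooth. ∎

## 5. Two by-products

This section is not needed for the Theorem.

Barbieri, Watts and Ziegler [BWZ] pose as an open problem whether a symplectic quotient always carries a diffeological reduced $2$-form. They prove that it does for proper actions, for locally free actions of connected groups, and for what they call strict actions. The argument above settles the general case.

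**Corollary 1.** *Let $G$ act on a symplectic manifold $(M,\omega)$, preserving $\omega$, with equivariant momentum map $\Phi\colon M\to\mathfrak g^*$. Give $Z=\Phi^{-1}(0)$ the subset diffeology and $Z/G$ the quotient diffeology. Then there is a unique $2$-form on $Z/G$ whose pullback to $Z$ is $\omega|_Z$.*

*Proof.* Run the proof of the Proposition with $\alpha=\omega$ and with $p,q$ taking values in $Z$. Horizontality was used only to discard the terms containing some $\xi_M$ after substituting (1). Up to sign, these terms are now $\omega(\xi_M,dp(w))$ and $\omega(\xi_M,\eta_M)$ at $p(u)$, with $w\in T_uV$ and $\xi,\eta\in\mathfrak g$. They vanish because $\iota_{\xi_M}\omega=\pm d\langle\Phi,\xi\rangle$, while both $dp(w)$ and $\eta_M|_{p(u)}$ are velocities of curves in $Z$.

Hence $p^*\omega=q^*\omega$ whenever $p$ and $q$ lift the same plot of $Z/G$. The gluing in §4 gives existence, and (2) gives uniqueness. ∎

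The same argument removes properness from the descent theorem of [W2].

**Corollary 2.** *Let $\mathcal G\rightrightarrows M$ be a second countable Lie groupoid, with source $s$ and target $t$. Then pullback identifies $\Omega^*(M/\mathcal G)$ with $\{\alpha\in\Omega^*(M): s^*\alpha=t^*\alpha\}$.*

*Proof.* Suppose that $s^*\alpha=t^*\alpha$. In the proof of the Proposition, replace $G\times U$ and $F$ by
$$A=\{(\gamma,u)\in\mathcal G\times U: s(\gamma)=p(u)\},\qquad F(\gamma,u)=(t(\gamma),u).$$
Since $s$ is a surjective submersion, $A$ is a manifold and $A\to U$ is a surjective submersion. On each fibre $s^{-1}(x)$, the map $t$ has constant rank, equal to the dimension of the orbit $\mathcal O_x$ [MM, Theorem 5.4]. So the rank of $F$ at $(\gamma,u)$ is $\dim U+\dim\mathcal O_{p(u)}$, which depends only on $u$. As before, we shrink $U$ to make it constant.

The Lemma gives a nonempty open set $V$ and a smooth map $a\colon V\to\mathcal G$ with $s\circ a=p$ and $t\circ a=q$ on $V$. There,
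$$q^*\alpha=a^*t^*\alpha=a^*s^*\alpha=p^*\alpha.$$
This proves the Proposition for $\mathcal G$, and gluing and injectivity follow as in §4. Conversely, every pullback satisfies $s^*\alpha=t^*\alpha$, because $\pi\circ s=\pi\circ t$. ∎
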